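# Sharp $L^p$-Regularity of Quantum Markov Semigroups in Thermal States

Claude

*Autonomous unpublished manuscript*

**Abstract:** For a quantum Markov semigroup with a faithful invariant state we find the best lower bound for the $L^p$ Dirichlet form in terms of the $L^2$ form. The constant is $\sin(\pi/p)$ under KMS detailed balance, and $\tan(\pi/2p)$, for $p\ge2$, in general. This settles the two regularity conjectures of Kastoryano and Temme: both fail on $4\times4$ matrices, and both hold up to a factor $\pi/4$. The extremal semigroups are modelled on the positive generator that Borchers and Yngvason associate with a half-sided translation in a thermal state. It follows that logarithmic Sobolev inequalities imply hypercontractivity and exponential decay of entropy without any regularity assumption. We also characterize the primitive semigroups that obey a complete modified logarithmic Sobolev inequality. KMS detailed balance is not sufficient for it, even for a qubit.

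## 1. Introduction

A quantum Markov semigroup $T_t=e^{-tL}$ on the $d\times d$ matrices describes the relaxation of an open system to a faithful invariant state $\sigma$, typically a Gibbs state. Its speed is measured by Dirichlet forms, one for each $L^p$-space of $\sigma$. For a density matrix $\rho$ and $\theta=1/p$ put

$$F(\theta)={\rm Tr}\big[\rho^{1-\theta}\sigma^{\theta/2}L(\sigma^{-\theta/2}\rho^{\theta}\sigma^{-\theta/2})\sigma^{\theta/2}\big].\tag{1.1}$$

This is the rate at which the $L^p$-norm of $\sigma^{-\theta/2}\rho^\theta\sigma^{-\theta/2}$ decreases. In particular, $F(\frac12)$ is the usual quadratic Dirichlet form, and $F'(0)$ is the entropy production.

Gross's passage from a logarithmic Sobolev inequality to hypercontractivity [G75] requires a lower bound for $F(\theta)$ in terms of $F(\frac12)$. In the quantum theory of Olkiewicz and Zegarliński [OZ99] such a bound is a hypothesis, called $L_p$-regularity. Kastoryano and Temme [KT13], whose form $\mathcal E_p$ is $pF(1/p)/(2p-2)$, conjectured that every primitive semigroup is *weakly regular*,

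$$F(\theta)\ge 2\min(\theta,1-\theta)\,F(\tfrac12),\tag{1.2}$$

and that it is *strongly regular*,

$$F(\theta)\ge 4\theta(1-\theta)\,F(\tfrac12),\tag{1.3}$$

if it is reversible, i.e., KMS-symmetric. To our knowledge (1.3) has been established in the following reversible cases:

(a) The algebra is commutative. This is the Stroock–Varopoulos inequality [St84], [V85].

(b) The state $\sigma$ is the trace [OZ99], [KT13].

(c) $L$ is a depolarizing or a Davies generator [KT13].

(d) $L$ commutes with the modular group of $\sigma$ [Ba17], [BDR20].

Case (d), known as GNS symmetry, contains (b) and (c). It is also the hypothesis under which the complete modified logarithmic Sobolev inequality of [GJL20] was proved in [GR22] and [GJLL25]. It excludes, for instance, the quantum Gibbs samplers of [CKG23], which are only KMS-symmetric.

A guide to what can happen when $L$ does not commute with the modular group comes from quantum field theory. Building on [Bch92] and [Wie93], Borchers and Yngvason [BY99] considered a KMS state and a subalgebra $\mathcal N$ that is mapped into itself by positive time translations. They showed that $G=\beta H+\log\Delta_{\mathcal N}$ is positive, that it generates a semigroup of endomorphisms of the observable algebra, and that

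$$e^{itH}Ge^{-itH}=e^{2\pi t/\beta}G.\tag{1.4}$$

They also compared modular and dynamical flows by means of the maximum principle in a strip. We use both ideas. The maximum principle gives lower bounds for $F$, and matrix approximations of (1.4) show that these bounds cannot be improved.

In Section 2 we continue $F$ to the strip $0\le{\rm Re}\,z\le1$ and obtain the correct forms of (1.2) and (1.3) (Theorem 2.2). On the real axis this function occurs in [KT13]. The complex family behind it is the one used by Beigi [Be13] to prove data processing. Poisson kernels of the strip were applied to trace inequalities in [SBT17], and a related modular average appears in [VW23].

In Section 3 we deduce Gross's theorem for arbitrary quantum Markov semigroups on matrix algebras (Theorem 3.1). We then decide when the complete modified logarithmic Sobolev inequality holds (Theorem 3.2).

In Section 4 we construct the extremal examples. They disprove (1.2) and (1.3). They also show that the classical relations between the logarithmic Sobolev constants themselves fail for KMS-symmetric semigroups.

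## 2. Dirichlet forms and the modular action

Let $T_t=e^{-tL}$ be a semigroup of unital, completely positive maps on $M_d$ that leaves the faithful state $\sigma$ invariant. It is *primitive* if $T_t(X)\to{\rm Tr}(\sigma X)1$ for all $X$. The generators of unital, completely positive semigroups are exactly the maps

$$L(X)=K^*X+XK-\sum_kV_k^*XV_k,\qquad K+K^*=\sum_kV_k^*V_k\tag{2.1}$$

[L76]. With $|Y|^2=Y^*Y$ it follows that

$$\Gamma(X):=\tfrac12\big(X^*L(X)+L(X)^*X-L(X^*X)\big)=\tfrac12\sum_k|[V_k,X]|^2\ge0.\tag{2.2}$$

We write $L_*$ for the transpose of $L$ with respect to the trace. Its transpose with respect to the symmetric bilinear form $(X,Y)={\rm Tr}\,\sigma^{1/2}X\sigma^{1/2}Y$ is

$$L^\dagger(X)=\sigma^{-1/2}L_*(\sigma^{1/2}X\sigma^{1/2})\sigma^{-1/2}.\tag{2.3}$$

This generates a semigroup of the same kind, whose associated objects we mark by a dagger. We call $L$ *KMS-symmetric* if $L^\dagger=L$.

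For a faithful density matrix $\rho$ and $z\in\mathbf C$ define

$$X_z=\sigma^{-z/2}\rho^z\sigma^{-z/2},\qquad F(z)=(X_{1-z},LX_z).\tag{2.4}$$

This extends (1.1). The relative entropy is $D(\rho\|\sigma)={\rm Tr}\,\rho(\log\rho-\log\sigma)$, and the entropy production is

$${\rm EP}(\rho)=-\frac d{dt}D(e^{-tL_*}\rho\|\sigma)\Big|_{t=0}={\rm Tr}\,\rho\,L(\log\rho-\log\sigma).\tag{2.5}$$

For $0<\theta<1$, formula (1.1) also makes sense for non-faithful $\rho$, and it is continuous in $\rho$.

We begin with a heuristic argument, on which none of the proofs depends. In the situation of (1.4) the endomorphisms ${\rm ad}\,e^{i\tau G}$, $\tau\ge0$, preserve the thermal state. In the symmetric embedding $X\mapsto\Delta^{1/4}X\Omega$ they act as $e^{-\tau G}$, so they are KMS-symmetric. Their generator is a derivation, so $\Gamma=0$. We shall see that the real part of $F$ on the boundary of the strip is an expectation value of $\Gamma$. It should therefore vanish there, and positivity in the interior then leaves only

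$$F(z)={\rm const}\cdot\sin\pi z .$$

This violates (1.3). The corresponding identity $F'(0)=\pi F(\frac12)$ for half-sided translations is known from work on the quantum null energy condition [CF20], [F26], and versions for integer $p$ are given in [KR26]. We now show that no KMS-symmetric semigroup on $M_d$ falls below this profile.

**2.1 LEMMA:** *The function $F$ is entire, bounded on vertical strips and real on the real axis. It satisfies*

$$F(0)=0,\qquad F'(0)={\rm EP}(\rho),\qquad F^\dagger(z)=F(1-z).$$

*With $\rho_y=\sigma^{iy/2}\rho\,\sigma^{-iy/2}$ we have*

$$\begin{aligned}u_0(y)&:={\rm Re}\,F(iy)={\rm Tr}\,\rho_y\Gamma(X_{iy})\ge0,\\ u_1(y)&:={\rm Re}\,F(1+iy)={\rm Tr}\,\rho_{-y}\Gamma^\dagger(X_{-iy})\ge0.\end{aligned}\tag{2.6}$$

*Proof:* The spectral decompositions of $\rho$ and $\sigma$ show that $F$ is a finite linear combination of functions $e^{cz}$ with $c$ real. For real $z$ the matrices $X_{1-z}$ and $LX_z$ are hermitian, so $F(z)$ is real.

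The values $F(0)$ and $F'(0)$ follow from $X_0=1$, $L(1)=0$, $\sigma^{1/2}X_1\sigma^{1/2}=\rho$ and $X_0'=\log\rho-\log\sigma$. The identity $F^\dagger(z)=F(1-z)$ follows from the symmetry of the bilinear form.

The matrix $X_{iy}$ is unitary, and

$$\sigma^{1/2}X_{1-iy}\sigma^{1/2}=\sigma^{iy/2}\rho^{1-iy}\sigma^{iy/2}=\rho_yX_{iy}^* .$$

Hence $F(iy)={\rm Tr}\,\rho_yX_{iy}^*L(X_{iy})$. Since $L(X_{iy}^*X_{iy})=0$, taking the real part gives the first line of (2.6). The second line follows from $F(1+iy)=F^\dagger(-iy)$. ∎

A bounded harmonic function on the strip with continuous boundary values is the Poisson integral of these values. Thus, for $0<\theta<1$,

$$F(\theta)=\int_{\mathbf R}\big(P_0(\theta,y)u_0(y)+P_1(\theta,y)u_1(y)\big)\,dy,\tag{2.7}$$

where

$$P_k(\theta,y)=\frac{\sin\pi\theta}{2\,(\cosh\pi y-(-1)^k\cos\pi\theta)} .$$

**2.2 THEOREM:** *Let $0<\theta<1$ and let $\rho$ be a faithful state.*

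*(i) For every $L$,*

$$F(\theta)\ge\tan\Big(\frac\pi2\min(\theta,1-\theta)\Big)F(\tfrac12),\qquad{\rm EP}(\rho)\ge\frac\pi2F(\tfrac12).\tag{2.8}$$

*(ii) If $L$ is KMS-symmetric,*

$$F(\theta)\ge\sin(\pi\theta)\,F(\tfrac12),\qquad{\rm EP}(\rho)\ge\pi F(\tfrac12).\tag{2.9}$$

*(iii) As bounds valid for all $d$, these four inequalities are optimal, also within the class of primitive semigroups.*

*Proof:* We have

$$\frac{P_k(\theta,y)}{P_k(\frac12,y)}=\frac{\sin\pi\theta}{1-(-1)^k\cos\pi\theta/\cosh\pi y}\ge\frac{\sin\pi\theta}{1+|\cos\pi\theta|}.\tag{2.10}$$

The right-hand side is the tangent in (2.8). So (2.6) and (2.7) give the first inequality in (i).

If $L=L^\dagger$, then $u_1(y)={\rm Re}\,F(-iy)=u_0(y)$. The first inequality in (ii) then follows from

$$\frac{(P_0+P_1)(\theta,y)}{(P_0+P_1)(\frac12,y)}=\frac{\sin\pi\theta}{1-\cos^2\pi\theta/\cosh^2\pi y}\ge\sin\pi\theta.\tag{2.11}$$

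Dividing by $\theta$ and letting $\theta\to0$ gives the bounds for ${\rm EP}$. Part (iii) is proved in Section 4. ∎

*Remark.* For $\theta\ne\frac12$ the constants in (2.8) and (2.9) are strictly smaller than those in (1.2) and (1.3), so (iii) disproves both conjectures. In both cases the quotient of the true and the conjectured constant is at least $\pi/4$, and it tends to $\pi/4$ at the end points.

## 3. Logarithmic Sobolev inequalities

Taking infima over faithful $\rho\ne\sigma$, define

$$\alpha(\theta)=\inf\frac{F(\theta)}{D(\rho\|\sigma)},\qquad\alpha_2=\alpha(\tfrac12),\qquad\alpha_1=\inf\frac{{\rm EP}(\rho)}{D(\rho\|\sigma)}.\tag{3.1}$$

Then $\alpha_2$ is the logarithmic Sobolev constant. The modified constant $\alpha_1$ is the best rate in

$$D(e^{-tL_*}\rho\|\sigma)\le e^{-\alpha_1t}D(\rho\|\sigma).$$

On Hilbert–Schmidt space put $\tilde L(a)=\sigma^{1/4}L(\sigma^{-1/4}a\sigma^{-1/4})\sigma^{1/4}$. Both $\tilde L$ and its adjoint annihilate $\sigma^{1/2}$. The *spectral gap* $\lambda$ is the infimum of ${\rm Re}\langle a,\tilde La\rangle$ over unit vectors $a\perp\sigma^{1/2}$. For KMS-symmetric $L$ the operator $\tilde L$ is self-adjoint, and $\lambda>0$ is equivalent to primitivity.

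We shall use the logarithmic Sobolev inequality of the depolarizing semigroup [TPK14], [BDR20]:

$$D(\rho\|\sigma)\le(2+\log\|\sigma^{-1}\|)\big(1-({\rm Tr}\,\rho^{1/2}\sigma^{1/2})^2\big).$$

Since $F(\frac12)=\langle\rho^{1/2},\tilde L\rho^{1/2}\rangle$, it implies

$$\alpha_2\ge\frac{\lambda}{2+\log\|\sigma^{-1}\|}.\tag{3.2}$$

Let $\|X\|_p$ be the Schatten $p$-norm of $\sigma^{1/2p}X\sigma^{1/2p}$.

**3.1 THEOREM:** *Put $\kappa=\pi$ if $L$ is KMS-symmetric, and $\kappa=\pi/2$ otherwise.*

*(i) We have*

$$\alpha_1\ge\kappa\alpha_2\ge\frac{\kappa\lambda}{2+\log\|\sigma^{-1}\|}.\tag{3.3}$$

*(ii) With $c=\kappa\alpha_2$ and $1<p\le q<\infty$,*

$$\|T_t\|_{p\to q}\le1\qquad\text{whenever}\qquad\cot\frac\pi{2q}\le e^{ct}\cot\frac\pi{2p}.\tag{3.4}$$

*(iii) Conversely, if (3.4) holds with some $c>0$, then $\pi\alpha_2\ge c$. For KMS-symmetric $L$ the best constant in (3.4) is therefore exactly $\pi\alpha_2$.*

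*Proof:* Part (i) follows from Theorem 2.2 and (3.2).

For the rest we follow Gross's differentiation argument. Let $X>0$, let $\theta(t)\in(0,1)$ be differentiable, and let $\rho(t)$ be the state proportional to $(\sigma^{\theta/2}T_t(X)\sigma^{\theta/2})^{1/\theta}$. Differentiating the trace gives

$$\frac d{dt}\log\|T_tX\|_{1/\theta(t)}=-F(\theta)-\dot\theta\,D(\rho(t)\|\sigma),\tag{3.5}$$

where $F$ is formed with $\rho(t)$. The same calculation at fixed time shows that $\|X\|_p$ is non-decreasing in $p$.

Let $\theta$ solve $\dot\theta=-(c/\pi)\sin\pi\theta$ with $\theta(0)=1/p$, so that $\cot(\pi\theta/2)=e^{ct}\cot(\pi/2p)$. Theorem 2.2 and (2.10) give

$$F(\theta)\ge(\kappa/\pi)\sin(\pi\theta)\,F(\tfrac12).$$

Hence (3.5) is non-positive for $c=\kappa\alpha_2$. This proves (ii) on positive matrices. That suffices, because the $p\to q$ Schatten norm of a completely positive map is attained on positive matrices [Au09].

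Conversely, (3.4) forces (3.5) to be non-positive at $t=0$ for $p=2$. This is (iii). ∎

*Remark.* The commutative theory has $\alpha_1\ge4\alpha_2$ and the condition $q-1\le e^{4\alpha_2t}(p-1)$. Thus $4$ is replaced by $\pi$, and $p-1$ by $\cot(\pi/2p)$. Theorem 4.2 shows that this change is necessary.

We turn to the stability of $\alpha_1$ when the system is coupled to an inert ancilla. For a faithful state $\rho$ on $\mathbf C^d\otimes\mathbf C^n$ let $\rho_B$ be its second marginal, and put $\omega=\sigma\otimes\rho_B$. The *complete* constant is

$$\alpha_c=\inf_{n,\ \rho\neq\omega}\frac{{\rm EP}_{L\otimes{\rm id}}(\rho)}{D(\rho\|\omega)}.\tag{3.6}$$

It is governed by a different spectral quantity, the GNS gap (cf. [FPSU25]):

$$\lambda_G=\inf\{{\rm Tr}\,\sigma\Gamma(X):\ {\rm Tr}\,\sigma X=0,\ {\rm Tr}\,\sigma|X|^2=1\}.\tag{3.7}$$

By the invariance of $\sigma$ we have ${\rm Tr}\,\sigma\Gamma(X)={\rm Re}\,{\rm Tr}\,\sigma X^*L(X)$.

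**3.2 THEOREM:** *For every $L$,*

$$\frac{\lambda_G}{3+{\rm Tr}\,\sigma^{-1}}\le\alpha_c\le2\lambda_G.\tag{3.8}$$

*In particular, $\alpha_c>0$ if and only if the scalars are the only matrices that commute with all the $V_k$ in (2.1).*

*Proof:* The last statement follows from (3.8) and (2.2). To prove (3.8) we write $L$ also for $L\otimes{\rm id}$. Let $E$ be the conditional expectation $E(X\otimes Y)={\rm Tr}(\sigma X)\,1\otimes Y$, and put $L_0={\rm id}-E$. Lemma 2.1 applies to $L$ and $L_0$ with the invariant state $\sigma\otimes1/n$.

*Step 1: a Poincaré inequality for $\Gamma$ and $\Gamma^\dagger$.* For $X\in M_d$ put $Y=\sigma^{1/2}X^*\sigma^{-1/2}$. Then

$${\rm Tr}\,\sigma X^*L^\dagger(X)={\rm Tr}\,\sigma Y^*L(Y),\qquad{\rm Tr}\,\sigma|X|^2={\rm Tr}\,\sigma|Y|^2,\qquad{\rm Tr}\,\sigma Y=\overline{{\rm Tr}\,\sigma X}.$$

Hence $\lambda_G^\dagger=\lambda_G$. Now expand $X\in M_d\otimes M_n$ in matrix units that diagonalize $\rho_B$, and apply (3.7) to each entry. This gives

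$${\rm Tr}\,\omega\Gamma(X)\ge\lambda_G{\rm Tr}\,\omega|X-EX|^2,\tag{3.9}$$

and the same inequality for $\Gamma^\dagger$.

*Step 2: comparison with $L_0$.* Put $C={\rm Tr}\,\sigma^{-1}$. Then $\rho\le C\omega$. Indeed, for a pure state $vv^*$ the Schmidt decomposition gives $\langle v,\omega^{-1}v\rangle\le C$, with the inverse taken on the support, and both sides of the asserted inequality are linear in $\rho$.

The state $\rho'=\frac12(\rho+\omega)$ therefore satisfies

$$\tfrac12\omega\le\rho'\le\tfrac12(C+1)\omega,$$

and its second marginal is $\rho_B$. The same holds for all the rotated states $\rho'_y$.

The generator $L_0$ is KMS-symmetric and has $\Gamma_0(X)=\frac12\big(|X-EX|^2+E|X-EX|^2\big)$. Using (3.9) we obtain

$${\rm Tr}\,\rho'_y\Gamma_0(X)\le\frac{C+3}4{\rm Tr}\,\omega|X-EX|^2,\qquad{\rm Tr}\,\rho'_y\Gamma(X)\ge\frac{\lambda_G}2{\rm Tr}\,\omega|X-EX|^2,$$

and likewise for $\Gamma^\dagger$. By (2.6), the boundary values for the pair $(L,\rho')$ are at least $2\lambda_G/(C+3)$ times those for $(L_0,\rho')$. Applying (2.7) and letting $\theta\to0$ yields

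$${\rm EP}_L(\rho')\ge\frac{2\lambda_G}{C+3}\,{\rm EP}_{L_0}(\rho').\tag{3.10}$$

*Step 3: return to $\rho$.* Entropy production is convex [Sp78] and vanishes at $\omega$, so ${\rm EP}_L(\rho)\ge2\,{\rm EP}_L(\rho')$.

As in [GR22] we use the derivative of the logarithm,

$$\mathcal J_\omega(Y)=\int_0^\infty(\omega+r)^{-1}Y(\omega+r)^{-1}dr.$$

With $Y=\rho-\omega$ and $g(t)={\rm Tr}\,Y\mathcal J_{\omega+tY}(Y)$ one has

$$D(\rho\|\omega)=\int_0^1(1-t)g(t)\,dt,\qquad{\rm EP}_{L_0}(\rho')={\rm Tr}(\rho'-\omega)(\log\rho'-\log\omega)=\frac12\int_0^{1/2}g(t)\,dt.$$

By homogeneity, $(1-t)g(t)={\rm Tr}\,Y\mathcal J_{\omega+t\rho/(1-t)}(Y)$. This is non-increasing in $t$, because the resolvents decrease. Hence ${\rm EP}_{L_0}(\rho')\ge\frac14D(\rho\|\omega)$. Together with (3.10) this is the lower bound in (3.8).

*Step 4: the upper bound.* Take $n=2$, $\omega=\sigma\otimes{\rm diag}(\tau_1,\tau_2)$, and $X\neq0$ with ${\rm Tr}\,\sigma X=0$. Put

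$$Y=X\sigma\otimes e_{21}+\sigma X^*\otimes e_{12}.$$

For small $\varepsilon$ the state $\omega+\varepsilon Y$ has the same second marginal as $\omega$. As $\varepsilon\to0$, its quotient in (3.6) tends to

$$2\,{\rm Tr}\,YL(\mathcal J_\omega Y)\big/{\rm Tr}\,Y\mathcal J_\omega Y .$$

In an eigenbasis of $\omega$, the map $\mathcal J_\omega$ multiplies matrix elements by the difference quotients of the logarithm. As $\tau_2\to0$ we therefore have

$$\mathcal J_\omega(Y)=\log(1/\tau_2)\,\big(X\otimes e_{21}+X^*\otimes e_{12}+o(1)\big).$$

The quotient thus tends to $2\,{\rm Re}\,{\rm Tr}\,\sigma X^*L(X)/{\rm Tr}\,\sigma|X|^2$. Taking the infimum over $X$ finishes the proof. ∎

**3.3 COROLLARY:** *There is a primitive KMS-symmetric semigroup on $M_2$ with $\alpha_1>0$ and $\alpha_c=0$.*

*Proof:* For $r>1$ let

$$V=re_{12}+r^{-1}e_{21},\qquad\sigma\propto{\rm diag}(r^2,r^{-2}),\qquad L(X)=\tfrac12(V^*VX+XV^*V)-V^*XV.$$

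The matrix $\sigma^{-1/4}V\sigma^{1/4}$ is hermitian, and $V^*V$ commutes with $\sigma$. Hence $\tilde L$ is self-adjoint. Since $L(1)=0$, the state $\sigma$ is invariant.

If $L(X)=0$, then ${\rm Tr}\,\sigma\Gamma(X)={\rm Tr}\,\sigma\Gamma(X^*)=0$, so $X$ commutes with $V$ and $V^*$. These generate $M_2$. Thus $\lambda>0$, and $\alpha_1>0$ by (3.3). But $V$ commutes with itself, so $\alpha_c=0$ by Theorem 3.2. ∎

## 4. Explicit realizations of the extremal case

We first realize prescribed boundary values in (2.7). Let $H$ be a diagonal $n\times n$ matrix with distinct real eigenvalues $E_j$, and put $\omega_{jk}=(E_j-E_k)/2$. For a matrix $K$ write $K(z)=e^{zH/2}Ke^{-zH/2}$.

Let $A_0,A_1\ge0$ be matrices with the same diagonal. Define

$$K_{jk}=\frac{(A_1)_{jk}-e^{-\omega_{jk}}(A_0)_{jk}}{2\sinh\omega_{jk}}\quad(j\ne k),\qquad K_{jj}=\tfrac12(A_0)_{jj}.$$

Then

$$K+K^*=A_0,\qquad K(1)+K(1)^*=A_1.\tag{4.1}$$

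We add one dimension to $\mathbf C^n$, denote the projection onto it by $\Pi$, and extend all $n\times n$ matrices, including $e^{-H}$, by zero. For $\delta>0$ put

$$\sigma\propto\Pi+\delta e^{-H},\qquad B=\delta e^{-H/2}A_1e^{-H/2},\qquad\hat K=K+\tfrac12({\rm Tr}\,B)\Pi,$$

$$L(X)=\hat K^*X+X\hat K-{\rm Tr}(\Pi X)A_0-{\rm Tr}(BX)\Pi.\tag{4.2}$$

**4.1 LEMMA:** *(i) $L$ generates a quantum Markov semigroup with invariant state $\sigma$. It is KMS-symmetric if $A_0=A_1$.*

*(ii) For $\rho=\psi\psi^*$ with a unit vector $\psi\in\mathbf C^n$, and $0<\theta<1$,*

$$F(\theta)=2\,{\rm Re}\langle\psi,K(\theta)\psi\rangle.\tag{4.3}$$

*This function does not depend on $\delta$. It is given by (2.7) with*

$$u_k(y)=\langle e^{-iyH/2}\psi,A_ke^{-iyH/2}\psi\rangle.\tag{4.4}$$

*(iii) If $A_0\psi=0$, then the faithful states $\rho^\eta=(1-\eta)\psi\psi^*+\eta\,1/(n+1)$ satisfy ${\rm EP}(\rho^\eta)\to F'(0)$ as $\eta\to0$, where $F$ is the function (4.3).*

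*Proof:* (i) The two subtracted maps in (4.2) are completely positive, and $L(1)=0$ by (4.1). So $L$ has the form (2.1). Its transpose is

$$L_*(\rho)=\hat K\rho+\rho\hat K^*-{\rm Tr}(A_0\rho)\Pi-{\rm Tr}(\Pi\rho)B.$$

By (4.1), $\delta(Ke^{-H}+e^{-H}K^*)=B$. This identity and its trace give $L_*\sigma=0$.

By (2.3), $L^\dagger$ arises from $L$ by replacing $K$ with $K(1)^*$ and interchanging $A_0$ and $A_1$. If $A_0=A_1=A$, then

$$K(\tfrac12)_{jk}=\frac{A_{jk}}{2\cosh(\omega_{jk}/2)}.\tag{4.5}$$

This matrix is hermitian, so $K(1)^*=K$ and $L^\dagger=L$.

(ii) Here $\rho^\theta=\rho^{1-\theta}=\rho$. Since $\Pi\psi=0$, the subtracted terms in (4.2) do not contribute to (1.1), and the others give (4.3). The harmonic function $2\,{\rm Re}\langle\psi,K(z)\psi\rangle$ is bounded on the strip. By (4.1) it has the boundary values (4.4).

(iii) Now $K^*\psi=-K\psi$ and $L_*(\psi\psi^*)=K\psi\psi^*+\psi\psi^*K^*$. The latter matrix has zero trace and zero expectation in $\psi$, so it is orthogonal to $\log\rho^\eta$. Consequently

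$${\rm EP}(\rho^\eta)=2\,{\rm Re}\langle H\psi,K\psi\rangle+O(\eta\log\eta).$$

On the other hand, $F'(0)={\rm Re}\langle\psi,[H,K]\psi\rangle=2\,{\rm Re}\langle H\psi,K\psi\rangle$. ∎

Suppose that $K(\frac12)$ could be taken to be the operator $G$ of (1.4), with $\beta=1$. Then $K(\theta)=e^{-i\pi(\theta-1/2)}G$, and (4.3) would equal $2\sin(\pi\theta)\langle\psi,G\psi\rangle$, with $A_0=A_1=0$. No non-zero matrix satisfies (1.4). We can, however, make the boundary values (4.4) negligible over a long stretch of the orbit of $\psi$. Along that stretch the expectation of $K(\frac12)$ behaves like $\cosh\pi y$. This is the behaviour of $G_++G_-$, the sum of the positive generators that [BY99] associates with the two half-lines.

*Proof of Theorem 2.2 (iii):* Fix $h>0$ and $m\ge2$. Let $E_j=2hj$ for $j=0,\dots,m$, and let $\psi$ be the unit vector proportional to $(1,\dots,1)$. Put

$$a_j=c\,(-1)^j\binom mj,\qquad b_j=c\binom mj\qquad(c>0).$$

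The matrices $aa^*$ and $bb^*$ have the same diagonal, and $aa^*\psi=0$. By (4.4) they give the boundary values

$$v(y)=c'\sin^{2m}(hy/2),\qquad\bar v(y)=c'\cos^{2m}(hy/2),\tag{4.6}$$

respectively. We choose $c$ so that each of these has integral one over a period.

As $m\to\infty$, the function $v$ tends to the sum of the unit point masses at the odd multiples of $\pi/h$. Likewise $\bar v$ tends to the sum of those at the even multiples. The kernels in (2.7) are continuous and decay exponentially, so we may pass to this limit in (2.7).

The same applies to $F'(0)$ when $u_0=v$. Indeed, dominated convergence gives

$$F'(0)=\frac\pi2\int\Big(\frac{u_0(y)}{\cosh\pi y-1}+\frac{u_1(y)}{\cosh\pi y+1}\Big)dy,$$

and $v(y)/y^2\to0$ uniformly near $y=0$.

For (2.9) take $A_0=A_1=aa^*$. In the limit all the mass lies in $|y|\ge\pi/h$. By (2.11),

$$\lim_{m\to\infty}\frac{F(\theta)}{F(\frac12)}\le\sin(\pi\theta)\coth^2\frac{\pi^2}h,\qquad\lim_{m\to\infty}\frac{F'(0)}{F(\frac12)}\le\pi\coth^2\frac{\pi^2}h.\tag{4.7}$$

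Now let $h\to0$.

For (2.8) take $A_0=aa^*$ and $A_1=bb^*$. Let $m\to\infty$ and then $h\to0$. Only the point mass of $u_1$ at $y=0$ survives. By (2.10), the two quotients tend to $\tan(\pi\theta/2)$ and $\pi/2$. This settles $\theta\le\frac12$. For $\theta>\frac12$, interchange $A_0$ and $A_1$.

Finally, replace $\psi\psi^*$ by $\rho^\eta$ with $\eta$ small, using Lemma 4.1 (iii). Then add to $L$ a small multiple of $X\mapsto X-{\rm Tr}(\sigma X)1$. This makes the semigroup primitive, preserves KMS symmetry, and changes the quotients by arbitrarily little. ∎

*Remark.* The case $m=2$ already gives counterexamples, on $M_4$. In the symmetric example the boundary values become proportional to $y^4$ as $h\to0$, and

$$\frac{F(\theta)}{F(\frac12)}\to\frac{16}5\,\theta(1-\theta)\big(1+\theta(1-\theta)\big).$$

This is less than $4\theta(1-\theta)$ for every $\theta\ne\frac12$.

In the other example, with $c'=1$ and $\zeta=\theta-\frac12$,

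$$F(\theta)=\frac38+\frac{\sinh h\zeta}{2\sinh(h/2)}+\frac{\cosh2h\zeta}{8\cosh h}.$$

Hence $F'(0)-2F(\frac12)=-h^2/24+O(h^4)$, and (1.2) fails for small $h$ and $\theta$.

An inequality can be sharp for individual states without being sharp for the infima (3.1). To treat the infima we arrange that $\psi$ is also nearly optimal for the logarithmic Sobolev inequality.

**4.2 THEOREM:** *For $0<\theta<1$ and $\varepsilon>0$ there is a primitive KMS-symmetric semigroup on a matrix algebra such that*

$$\alpha(\theta)\le(1+\varepsilon)\frac{\lambda\sin\pi\theta}{2+\log\|\sigma^{-1}\|},\qquad\alpha_1\le(1+\varepsilon)\frac{\pi\lambda}{2+\log\|\sigma^{-1}\|}.\tag{4.8}$$

*In view of (3.2), the bounds $\alpha(\theta)\ge\sin(\pi\theta)\,\alpha_2$ and (3.3) are therefore optimal for KMS-symmetric semigroups.*

*Proof:* *Step 1: choice of $h$ and $m$.* Write the function $v$ of (4.6) as $v(y)=\sum_{|l|\le m}v_le^{ilhy}$. The function (2.7) with $u_0=u_1=v$ is

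$$\Phi(\theta)=\sum_lv_l\frac{\cosh((\theta-\frac12)lh)}{\cosh(lh/2)}.$$

Put

$$w(y)=\sum_l\frac{v_le^{ilhy}}{\cosh(lh/2)}=\int\frac{v(y-y')}{\cosh\pi y'}dy',\qquad\mu=\min w>0.$$

Then $w(0)=\Phi(\frac12)$.

As $m\to\infty$, $w$ tends uniformly to $\sum_k{\rm sech}(\pi y-(2k+1)s)$, where $s=\pi^2/h$. At $y=0$ this sum is $2(1+o(1))\,{\rm sech}\,s$ as $h\to0$. For large $s$ and $|t|\le s$ we have

$${\rm sech}(s-t)+{\rm sech}(s+t)=\frac{2\cosh s\cosh t}{\sinh^2s+\cosh^2t}\ge2\,{\rm sech}\,s .$$

Hence $\mu/\Phi(\frac12)\to1$ when first $m\to\infty$ and then $h\to0$. By (4.7) we can fix $h$ and $m\ge2$ such that

$$\Phi(\theta)<(1+\varepsilon)\mu\sin\pi\theta,\qquad\Phi'(0)<(1+\varepsilon)\mu\pi.\tag{4.9}$$

*Step 2: choice of the matrices.* Let $E_j=2hj$ for $j=1,\dots,n$, and let $A\ge0$ be the Toeplitz matrix $A_{jk}=v_{j-k}$. Let $\psi$ be the unit vector proportional to $(\varphi(j/n))_j$, for a fixed real, non-zero $\varphi\in C_c^\infty(0,1)$.

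Away from the ends of the index set, $A$ is a multiple of the $m$-th power of the second difference. Thus $\|A\psi\|=O(n^{-2m})$.

For $A_0=A_1=A$, Eqs. (4.3) and (4.5) give

$$F(\theta)=\sum_{j,k}\psi_jA_{jk}\psi_k\frac{\cosh((\theta-\frac12)\omega_{jk})}{\cosh(\omega_{jk}/2)}.\tag{4.10}$$

Since $\sum_j\psi_j\psi_{j+l}\to1$ for each $l$, we get $F(\theta)\to\Phi(\theta)$ and $F'(0)\to\Phi'(0)$ as $n\to\infty$. Moreover, $2K(\frac12)$ is the Toeplitz matrix with symbol $w$, so $2K(\frac12)\ge\mu$.

Now replace $A$ by $QAQ$, where $Q=1-\psi\psi^*$. The new matrix annihilates $\psi$, and its entries differ from those of $A$ by $O(n^{-2m})$. By (4.5) and (4.10), the numbers $F(\theta)$, $F'(0)$ and the matrix $K(\frac12)$ change by $O(n^{2-2m})$. For large $n$ there is thus $\nu>0$ with

$$K(\tfrac12)\ge\nu,\qquad F(\theta)<2\nu(1+\varepsilon)\sin\pi\theta,\qquad F'(0)<2\nu(1+\varepsilon)\pi.\tag{4.11}$$

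*Step 3: the gap.* Add to (4.2) the KMS-symmetric generator

$$X\mapsto\nu(\Pi X+X\Pi-2\Pi X\Pi).$$

It vanishes on block diagonal matrices, so it does not affect Lemma 4.1 (ii) and (iii).

Consider the subspace $\{a:\Pi a\Pi=0\}$ of Hilbert–Schmidt space, which has codimension one. On it the subtracted terms in (4.2) do not contribute to $\langle a,\tilde La\rangle$. The $n\times n$ block of $a$ contributes at least $2\nu$ times its squared norm, by (4.11). So do the off-diagonal blocks: one $\nu$ comes from $K(\frac12)$ and one from the added term. The min-max principle gives $\lambda\ge2\nu$. In particular, the semigroup is primitive.

*Step 4: the limit $\delta\to0$.* Both $D(\psi\psi^*\|\sigma)$ and $\log\|\sigma^{-1}\|$ equal $\log(1/\delta)+O(1)$, while $F$ and $\nu$ do not depend on $\delta$. Testing (3.1) with $\rho^\eta$ and letting $\eta\to0$ gives

$$\alpha(\theta)\le\frac{F(\theta)}{D(\psi\psi^*\|\sigma)},\qquad\alpha_1\le\frac{F'(0)}{D(\psi\psi^*\|\sigma)}.$$

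For small $\delta$, (4.8) now follows from (4.11). ∎

*Remark.* By (3.5), hypercontractivity under the classical condition $q-1\le e^{4\alpha_2t}(p-1)$ would imply $\alpha(\theta)\ge4\theta(1-\theta)\alpha_2$. Gross's theorem in its classical form is therefore false for KMS-symmetric semigroups, as is the inequality $\alpha_1\ge4\alpha_2$.

## 5. Conclusions

The $L^p$ Dirichlet forms of a quantum Markov semigroup are the values of one harmonic function on a strip. Its boundary values are non-negative and describe the dissipation along the modular flow. This fact alone gives the optimal regularity inequalities, with constants independent of the dimension and of the invariant state. Under KMS symmetry the worst case occurs when the dissipation recedes to infinity along the modular orbit. What remains is the relation (1.4) for half-sided translations in a thermal state, and it accounts for the replacement of the classical constant $4$ by $\pi$.

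The same boundary values decide whether exponential decay of entropy survives the addition of an ancilla. It does so precisely when the GNS gap is positive. We have not determined the optimal dependence on $\sigma$ in the lower bound (3.8), and we have not treated exponents $p<1$.
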